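\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newcommand{\defeq}{\overset{\hbox{\tiny{def}}}{=}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Pinning and depinning for vertex-reinforced random walks on $\Z$ with a drift.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the effect of a constant drift on the vertex-reinforced random walk on $\Z$ with non-decreasing weights $w(k)\sim k^\alpha$, $0<\alpha<1$. For $\alpha\le 1/2$, any drift makes the walk ballistic. For $\alpha>1/2$, there are two critical drifts. Below the first, the walk is recurrent and its occupation measure converges to a probability measure. Between the two, it escapes at a logarithmic rate. Above the second, it is ballistic. The first critical drift is positive for all $\alpha>1/2$ outside a discrete set. For these exponents, this strengthens the recurrence theorem of Qin \cite{Q}.
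\end{abstract}

\bigskip
{\small
\noindent{\bf Keywords. } Reinforced random walk; phase transition; pinning; travelling wave

\bigskip
\noindent{\bf A.M.S. Classification. } 60K35, 34A33}

\section{Introduction}

Let $w:\N\to(0,\infty)$ be non-decreasing and let $\gamma>0$. The vertex-reinforced random walk (VRRW) with weight $w$ and bias $\gamma$ is the nearest-neighbour process $X$ on $\Z$ such that $X_0=0$ and
$$
\P\{X_{n+1}=X_n+1\,|\,X_0,\dots,X_n\}=\frac{\gamma\, w(Z_n(X_n+1))}{\gamma\, w(Z_n(X_n+1))+w(Z_n(X_n-1))},
$$
where $Z_n(x)$ counts the visits to $x$ up to time $n$. The model goes back to Pemantle \cite{P}, and the usual case is $\gamma=1$. With linear weights, the walk is then trapped on five sites \cite{PV,T1}. With weights of order $k^\alpha$, $\alpha<1$, Volkov \cite{V} showed that the range is infinite and asked whether every site is visited infinitely often. After a zero-one law of Schapira \cite{Sch}, recurrence was proved for $\alpha<1/2$ by Singh \cite{Si} and by Chen and Kozma \cite{CK}, and recently for all $\alpha<1$ by Qin \cite{Q}.

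Qin's argument rests on the symmetry between left and right. It does not say how the walk distributes its time, and the exponent $1/2$ plays no role in it. We show that the behaviour of the walk does change at $1/2$. Up to this exponent, recurrence is destroyed by any drift. Beyond it, the walk builds a localized profile which can hold it against a drift. We call the walk \emph{ballistic} if $\liminf X_n/n>0$ almost surely.

\begin{theo}\label{main}
Assume that $w(k)\sim ck^\alpha$ with $c>0$ and $0<\alpha<1$. If $\alpha\le1/2$, the walk is ballistic for every $\gamma>1$. If $\alpha>1/2$, there exist $1\le\gamma_1<\gamma_2\le 2/(1-\alpha)$ and an increasing homeomorphism $v:(\gamma_1,\gamma_2)\to(0,\infty)$, all depending only on $\alpha$, such that the following holds almost surely.
\begin{enumerate}
\item[(i)] If $1\le\gamma<\gamma_1$, the walk is recurrent and $Z_n/n$ converges in $\ell^1(\Z)$ to a random probability measure $\mu$. This measure charges every site, and $\mu(x)^{1-\alpha}$ is proportional to $\gamma^x\big(\gamma\mu(x+1)^\alpha+\mu(x-1)^\alpha\big)$.
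\item[(ii)] If $\gamma_1<\gamma<\gamma_2$, then
$$
\lim_{n\to\infty}\frac{\max_{k\le n}X_k}{\log n}=v(\gamma)\qquad\hbox{and}\qquad\liminf_{n\to\infty}\frac{X_n}{\log n}>0.
$$
\item[(iii)] If $\gamma>\gamma_2$, the walk is ballistic.
\end{enumerate}
\end{theo}

\begin{theo}\label{pin}
The set of $\alpha\in(1/2,1)$ for which $\gamma_1=1$ is finite, or consists of a sequence decreasing to $1/2$. For every other $\alpha\in(1/2,1)$, we have $\gamma_1>1$.
\end{theo}

Outside this exceptional set, (i) applies in particular to the usual VRRW and describes its limiting occupation measure. We expect the exceptional set to be empty, but we have not proved it. We also do not treat the critical values $\gamma_1$ and $\gamma_2$, and we do not decide which solutions of the equation in (i) occur as limits.

Drifts have been considered for other reinforced walks, see \cite{CHK,Mi}. The pinning found here is a random counterpart of propagation failure in lattice differential equations \cite{K,MP}, where the pinning interval is known to collapse for special nonlinearities \cite{HSV}.

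The proof compares the walk with deterministic barriers. It uses the time-line construction \cite{D,T2} and the monotonicity discovered by Tarr\`es \cite{T1}. Comparisons with integral equations appear in \cite{BSS}, and spatial ergodicity is used in \cite{Q}. The barriers are built from standing or travelling waves of a lattice equation. We obtain these waves by counting sign changes \cite{Sm}, adapting the steepness method of Ducrot, Giletti and Matano \cite{DGM}. The convergence in (i) relies on the Lyapunov function approach of \cite{P,B}.

\section{Two comparison lemmas}

We normalize $w$ so that $w(k)\sim k^\alpha$. In this section $\gamma>0$ is arbitrary. Note that $-X$ is a VRRW with bias $1/\gamma$. Let $\tau_y$ be the hitting time of $y$, and let $\ell_n(x)$ and $r_n(x)$ be the numbers of jumps from $x$ to the left and to the right among the first $n$ steps. The constants $c,C>0$ may change from line to line.

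The value of $Z_n(x+1)$ is the same at all times $n$ such that $X_n=x$ and $r_n(x)=k-1$. We call it $\zeta^+_{x,k}$, and define $\zeta^-_{x,k}$ in the same way from $Z_n(x-1)$ and $\ell_n(x)$. Both increase with $k$. Let $(\xi^\pm_{x,k})_{x\in\Z,k\ge1}$ be independent exponential variables with mean one. By lack of memory, the walk can be constructed as follows. If $X_n=x$, $i=\ell_n(x)+1$ and $j=r_n(x)+1$, it jumps to the right if and only if
$$
\sum_{k=1}^j\frac{\xi^+_{x,k}}{w(\zeta^+_{x,k})}<\gamma\sum_{k=1}^i\frac{\xi^-_{x,k}}{w(\zeta^-_{x,k})}.
$$
Set $Y^+\defeq\sum_{k\le j}1/w(\zeta^+_{x,k})$ and $Y^-\defeq\sum_{k\le i}1/w(\zeta^-_{x,k})$. Given $\eps\in(0,1/2)$, let $K_x$ be the smallest $K\ge1$ such that
$$
\xi^-_{x,1}\le K\qquad\hbox{and}\qquad\Big|\sum_{k=2}^m\xi^\pm_{x,k}-m\Big|\le\eps m+K\quad\hbox{for all $m\ge1$ and both signs.}
$$
The $K_x$ are i.i.d., have exponential tails, and are independent of the $\xi^+_{x,1}$. By Abel summation, a jump to the right implies
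\begin{equation}\label{right}
\frac{\xi^+_{x,1}}{w(\zeta^+_{x,1})}+(1-\eps)Y^+\le\gamma(1+\eps)Y^-+CK_x\qquad\hbox{and}\qquad\frac{\xi^+_{x,1}}{w(\zeta^+_{x,1})}\le CK_xY^-,
\end{equation}
while a jump to the left implies
\begin{equation}\label{left}
\gamma(1-\eps)Y^-\le(1+\eps)Y^++C(K_x+\xi^+_{x,1}).
\end{equation}

For a non-decreasing function $\phi$ with values in $[0,\infty]$, put
$$
\phi^{-1}(u)\defeq\inf\{a>0:\phi(a)\ge u\},\qquad I_\phi(u)\defeq\int_0^u\frac{dt}{(t+\phi(t))^\alpha}.
$$
We think of a family $(\phi_x)$ of such functions as prescribing the number of right jumps from $x$ in terms of the number of left jumps. The analogues of $Y^-$ and $Y^+$ are then
$$
A_x(a)\defeq I_{\phi_{x-1}^{-1}}(a)\qquad\hbox{and}\qquad B_x(a)\defeq I_{\phi_{x+1}}(\phi_x(a)).
$$

\begin{lem}\label{upper}
Let $\gamma'>\gamma$ and let $(\phi_x)_{x\ge0}$ be a family with $\phi_0(1)=\infty$. Assume that, whenever $x\ge1$, $a\ge1$ and $\phi_x(a)<\infty$,
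\begin{enumerate}
\item[(a)] $B_x(a)\ge\gamma'A_x(a)$;
\item[(b)] if $x$ is large enough, then $B_x(a)\ge x^2$ or $A_x(a)\le x^{-4}$.
\end{enumerate}
Then there is almost surely some $x_0\ge0$ such that
\begin{equation}\label{ub}
r_n(x_0+x)\le\phi_x\big(\ell_n(x_0+x)+1\big)\qquad\hbox{for all $x,n\ge0$.}
\end{equation}
\end{lem}

\begin{proof}
Choose $\eps$ with $(1-\eps)^2\gamma'>(1+\eps)^2\gamma$ and consider first $x_0=0$. Suppose that \eqref{ub} fails for the first time at the $j$-th right jump from $x$, made when $\ell_n(x)+1=i$. Then $x\ge1$ and $j>\phi_x(i)$. When $\zeta^+_{x,k}$ is read, the walk has made $k-1$ left jumps from $x+1$. When $\zeta^-_{x,k}$ is read, it has made $k$ right jumps from $x-1$. Since \eqref{ub} has held so far,
$$
\zeta^+_{x,1}=0,\qquad\zeta^+_{x,k}\le k-1+\phi_{x+1}(k-1),\qquad\zeta^-_{x,k}\ge k+\big(\phi_{x-1}^{-1}(k)-1\big)^+.
$$
Comparing sums with integrals gives
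$$
Y^+\ge(1-\eps)B_x(i)-C,\qquad Y^-\le(1+\eps)A_x(i)+C,\qquad Y^-\le CA_x(i).
$$
Hence, by \eqref{right} and (a), for some constant $C_0$,
\begin{equation}\label{fail}
\xi^+_{x,1}+B_x(i)\le C_0K_x\qquad\hbox{and}\qquad\xi^+_{x,1}\le C_0K_xA_x(i).
\end{equation}
Fix a large $x_1$. Let $G$ be the event that $\xi^+_{x,1}>C_0K_x$ for $1\le x<x_1$, and that $K_x\le x$ and $\xi^+_{x,1}\ge x^{-2}$ for $x\ge x_1$. By (b), \eqref{fail} is impossible on $G$. Moreover $\P\{G\}>0$ by independence. The same argument applies to any $x_0\ge0$, with $G$ shifted by $x_0$. By ergodicity, one of these shifted events occurs almost surely.
\end{proof}

Let $\Lambda\ge1$. We call a non-decreasing function $\phi:[0,\infty)\to[0,\infty)$ a \emph{$\Lambda$-subsolution} if:
\begin{itemize}
\item $\phi=0$ on $[0,1)$, and there is $R>\Lambda$ such that $\phi(a)\le Ra$ for all $a$, with equality for large $a$;
\item for some $\gamma'<\gamma$, the family $\phi_x(a)=\Lambda^x\phi(\Lambda^{-x}a)$ satisfies $B_0(a)\le\gamma'A_0(a)$ for all $a\ge1$.
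\end{itemize}

\begin{lem}\label{lower}
Given a $\Lambda$-subsolution, there are i.i.d.\ variables $K'_x\ge1$ with finite moments such that the following holds for all small $\delta>0$. Let $(\sigma_x)$ be a positive sequence, possibly random, with $\Lambda/(1+\delta)\le\sigma_{x+1}/\sigma_x\le\Lambda(1+\delta)$. Assume that, for some $x_1\ge-\infty$,
$$
\sigma_x\ge K'_x\ \hbox{ for $x\ge x_1$},\qquad r_n(x)\ge R\,\ell_n(x)\ \hbox{ for $x<x_1$ and all $n$.}
$$
Then $Z_n(x)\le C\sigma_x$ for all $n$ and all $x\ge x_1$.
\end{lem}

\begin{proof}
We now take $\phi_x\defeq\sigma_x\phi(\cdot/\sigma_x)$. We have $I_{\sigma\phi(\cdot/\sigma)}(u)=\sigma^{1-\alpha}I_\phi(u/\sigma)$, and $I_\phi$ is concave. So changing $\sigma$ by a factor $1+\delta$ changes this quantity by a factor at most $1+\delta$. The same is true for $\phi^{-1}$. Therefore, for $a\ge\sigma_x$,
$$
B_x(a)\le(1+\delta)^2\gamma'A_x(a)\qquad\hbox{and}\qquad A_x(a)\ge c\,\sigma_x^{1-\alpha}.
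$$
We claim that $r_n(x)\ge\phi_x(\ell_n(x))$ for all $x$ and $n$. Suppose that this first fails at the $i$-th left jump from $x$, made when $r_n(x)=j-1$. Then $x\ge x_1$ and $j-1<\phi_x(i)$, so $i\ge\sigma_x$. As the claim has held so far,
$$
\zeta^+_{x,k}\ge k-1+\phi_{x+1}(k-1),\qquad\zeta^-_{x,k}\le u+\phi_{x-1}^{-1}(u)\quad\hbox{for all $u>k$.}
$$
Thus $Y^+\le(1+\eps)B_x(i)+C$ and $Y^-\ge(1-\eps)A_x(i)-C$. For small $\eps$ and $\delta$, \eqref{left} gives $\sigma_x^{1-\alpha}\le C_0(K_x+\xi^+_{x,1})$. This is impossible if $K'_x$ is a large multiple of $(K_x+\xi^+_{x,1})^{1/(1-\alpha)}$, and the claim follows.

Take $a_1$ so large that $\phi(a)=Ra$ for $a\ge a_1$ and $Ra_1-1\ge\Lambda(1+\delta)a_1$. If $x\ge x_1$ and $\ell_n(x)\ge a_1\sigma_x$, then $\ell_n(x+1)\ge r_n(x)-1\ge a_1\sigma_{x+1}$. By induction, infinitely many sites would be visited by time $n$. Hence $\ell_n(x)<a_1\sigma_x$, and we conclude from $Z_n(x)\le\ell_n(x)+\ell_n(x+1)+2$.
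\end{proof}

To control backtracking when $\gamma>1$, we use the resistance to $+\infty$, as in \cite{D,CK}:
$$
g_n\defeq\sum_{y\ge X_n}\frac{\gamma^{-y}}{w(Z_n(y))\,w(Z_n(y+1))}.
$$
With frozen weights this sum is a harmonic function of $X_n$, and the weights only increase. So $g$ is a positive supermartingale, and $g_{\tau_y}\le C\gamma^{-y}$. By the maximal inequality and the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{back}
\sup_ng_n<\infty,\qquad\sup_{n\ge\tau_y}g_n\le y^2\gamma^{-y}\quad\hbox{for all large $y$.}
\end{equation}

\begin{prop}\label{ball}
If $\gamma>1$ and there is a $1$-subsolution, the walk is ballistic. This is the case if $\gamma>2/(1-\alpha)$, and also if $\alpha\le1/2$ and $\gamma>1$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lower} with $x_1=-\infty$ and $\sigma_x=\sup_y(1+\delta)^{-|x-y|}K'_y$. This sequence is stationary and integrable, so $\sum_{|x|\le y}\sigma_x=O(y)$. In particular $|X_n|\to\infty$ and $g_n\ge c\gamma^{-X_n}(1+|X_n|)^{-2}$ for some random $c>0$. By \eqref{back}, $X_n\to+\infty$, and $X_n\ge y-O(\log y)$ for $n\ge\tau_y$. Since $\tau_y=O(y)$, the walk is ballistic.

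For $\phi(a)=2a\mathbf 1_{\{a\ge1\}}$ and $a\ge1$, we have $B_0(a)\le(2a)^{1-\alpha}/(1-\alpha)$ and $A_0(a)\ge a(2a)^{-\alpha}$. So $\phi$ is a $1$-subsolution when $\gamma>2/(1-\alpha)$.

Now let $\alpha\le1/2$ and $\gamma>1$. Choose $R>1$ and $\eta\in(0,1)$ with $R(1+\eta)/(1-\eta^{1-\alpha})<\gamma$. For $\theta>0$, set $q(a)=\min(\eta a^\theta,R)$, $\psi(a)=aq(a)$ and $\phi=\psi\mathbf 1_{[1,\infty)}$. The ratio $q(ta)/q(a)$ lies between $t^\theta$ and $t^{-\theta}$. By dominated convergence, as $\theta\to0$, uniformly in $a\ge1$ and with $q=q(a)$,
$$
I_\psi(\psi(a))\sim\frac{(qa)^{1-\alpha}}{(1-\alpha)(1+q)^\alpha},\qquad I_{\psi^{-1}}(a)\sim\frac{a^{1-\alpha}}{(1-\alpha)(1+1/q)^\alpha}.
$$
The quotient of the right-hand sides is $q^{1-2\alpha}\le R$. Replacing $\psi$ by $\phi$ multiplies the first integral by at most $1+\eta$. It lowers the second by at most $I_{\psi^{-1}}(\eta)\sim\eta^{1-\alpha}I_{\psi^{-1}}(1)$. Hence $\phi$ is a $1$-subsolution for small $\theta$.
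\end{proof}

\section{Proof of theorem \ref{main}}

In view of Proposition \ref{ball}, we assume from now on that $\alpha>1/2$. For a positive sequence $m=(m_x)$, which stands for the local times, define
$$
h_x\defeq\gamma^xm_x^\alpha m_{x+1}^\alpha,\qquad\pi_x\defeq h_{x-1}+h_x,\qquad H\defeq\sum_xh_x,\qquad\cL(m)\defeq\frac H{(\sum_xm_x)^{2\alpha}}.
$$
The $h_x$ are the conductances seen by the walk and $\pi$ is their invariant measure. This suggests the equation $\dot m=\kappa\pi$, where $\kappa>0$ fixes the unit of time. Along its solutions, provided the series converge locally uniformly,
\begin{equation}\label{lyap}
\frac d{ds}\log\cL(m)=\frac{\alpha\kappa}H\Big(\sum_x\frac{\pi_x^2}{m_x}-\frac{(\sum_x\pi_x)^2}{\sum_xm_x}\Big)\ge0,
\end{equation}
with equality only if $\pi$ is proportional to $m$. Set
$$
\beta\defeq\frac\alpha{1-\alpha}>1,\qquad\rho\defeq\gamma^{1/(4\alpha-2)},\qquad m_x=\rho^{-2x}z_x^{\beta+1}.
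$$
Then $\sqrt\gamma\,h_x=\rho^{-2x-1}z_x^\beta z_{x+1}^\beta$. With $\kappa=(\beta+1)\sqrt\gamma$, the equation becomes translation invariant:
\begin{equation}\label{ode}
\dot z_x=\rho z_{x-1}^\beta+\rho^{-1}z_{x+1}^\beta.
\end{equation}
Solutions are always understood to be non-negative and bounded in $x$. An \emph{equilibrium} is a positive sequence $y$, tending to zero at $\pm\infty$, such that
\begin{equation}\label{eq}
y_x=\rho y_{x-1}^\beta+\rho^{-1}y_{x+1}^\beta.
\end{equation}
It gives the solution $((\beta-1)|s|)^{-1/(\beta-1)}y$ of \eqref{ode} on $s<0$. Taking suprema over a half-line in \eqref{eq} shows that $y_{x+1}\le Cy_x^\beta$ for large $x$, and symmetrically at $-\infty$. So equilibria decay faster than any exponential. A \emph{wave} with factor $\lambda>1$ is a positive solution of \eqref{ode} on $s<0$ such that
\begin{equation}\label{wave}
z_{x+1}(\lambda^{1-\beta}s)=\lambda z_x(s).
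\end{equation}
We define
$$
\gamma_1\defeq\sup\{\gamma\ge1:\hbox{there is a unimodal equilibrium}\}.
$$
The next two propositions are deterministic. They are proved in Sections \ref{secwave} and \ref{seceq}.

\begin{prop}\label{waves}
There is a unimodal equilibrium for $\gamma=1$. For each $\gamma>\gamma_1$, there is a wave with $z_0(-\infty)=0$, $z_0(0-)<\infty$ and, for every $p<\beta$, $z_0(s)=O(z_{-1}(s)^p)$ as $s\to-\infty$. Its factor $\lambda(\gamma)$ is continuous in $\gamma$ and tends to infinity as $\gamma\downarrow\gamma_1$.
\end{prop}

\begin{prop}\label{isol}
If $1\le\gamma<\gamma_1$, every equilibrium is isolated in the uniform norm.
\end{prop}

\paragraph{Barriers.}
For a wave, or for the solution given by an equilibrium, let $u_x(s)\defeq\kappa\int_{-\infty}^sh_x$, so that $m_x=u_{x-1}+u_x$. Define $\phi_x$ by $u_x=\phi_x(u_{x-1})$. Since $du_x/m_{x+1}^\alpha=\gamma\,du_{x-1}/m_{x-1}^\alpha$, we have
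\begin{equation}\label{exact}
B_x=\gamma A_x.
\end{equation}
For an equilibrium, $\phi_x(a)=q_xa$ with $q_x=\rho^{-2}(y_{x+1}/y_{x-1})^\beta$. These ratios tend to $\infty$ as $x\to-\infty$, and to $0$ faster than any exponential as $x\to+\infty$. For any linear family of this kind, $B_x/A_x$ equals
$$
\Gamma_x(q)\defeq q_x^{1-\alpha}\,(1+1/q_{x-1})^\alpha\,(1+q_{x+1})^{-\alpha}.
$$
For a wave, \eqref{wave} gives $\phi_x(a)=\Lambda^x\phi(\Lambda^{-x}a)$, where
$$
\Lambda=\Lambda(\gamma)\defeq\lambda(\gamma)^{\beta+1}\rho^{-2}
$$
and $\phi$ is an increasing bijection from some bounded interval $(0,a_*]$ onto $(0,\Lambda a_*]$. As $s\to-\infty$, we have $u_0\le m_1=O(m_0^p)$ for $1<p<\beta$. Therefore
\begin{equation}\label{tail}
\phi(a)=O(a^p)\qquad\hbox{for every $p<\beta$.}
\end{equation}
Replacing $\phi$ by $\sigma\phi(\cdot/\sigma)$ preserves \eqref{exact} and \eqref{tail}.

\begin{lem}\label{conf}
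Let $\gamma>0$ and suppose that there is an equilibrium for some bias $\gamma''>\gamma$. Then, almost surely, there is a finite $C$ such that, for all $n\ge1$ and all large $x$,
$$
r_n(x)\le C2^{-x}(\ell_n(x)+1)\qquad\hbox{and}\qquad Z_n(x)\le Cn2^{-x^2/3}.
$$
\end{lem}

\begin{proof}
Let $q$ be the ratios of this equilibrium, so that $\Gamma_x(q)=\gamma''$. Translate it so that $q_0$ is large, and then take $\eta$ small. Set $\hat q_0=\infty$ and $\hat q_x=\max(q_x,\eta2^{-x})$ for $x\ge1$. If $x=1$ or $\hat q_{x-1}=q_{x-1}$, then
$$
\Gamma_x(\hat q)\ge\gamma''(1+\eta)^{-\alpha}(1+1/q_0)^{-\alpha}.
$$
Otherwise $\Gamma_x(\hat q)\ge c(\eta2^{-x})^{1-2\alpha}$, where $c$ does not depend on $\eta$. Hence, for some $\gamma'$,
\begin{equation}\label{strict}
\Gamma_x(\hat q)\ge\gamma'>\gamma\qquad\hbox{for all $x\ge1$.}
\end{equation}
For large $x$ we are in the second case, so $\Gamma_x(\hat q)\ge x^6$. Lemma \ref{upper} applies to $\phi_x(a)=\hat q_xa$ and gives the first bound. It implies $r_n(x)\le2C2^{-x}r_n(x-1)$, from which the second follows.
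\end{proof}

\begin{lem}\label{slow}
If $\gamma''>\max(\gamma,\gamma_1)$ and $\Lambda\defeq\Lambda(\gamma'')>1$, then $\liminf_y\frac1y\log\tau_y\ge\log\Lambda$ almost surely.
\end{lem}

\begin{proof}
Take the function $\phi$ of the wave with bias $\gamma''$. Rescale it so that $a_*<1$, and set $\phi=\infty$ beyond $a_*$. Fix $p\in(1,\beta)$ and a small $\eta$. Let $\hat\phi(a)=\max(\phi(a),\eta a^p)$ and $\hat\phi_x=\Lambda^x\hat\phi(\Lambda^{-x}\cdot)$, and mark the corresponding integrals with hats. Note that $\hat A_x(a)=\Lambda^{(1-\alpha)x}\hat A_0(\Lambda^{-x}a)$, and likewise for $\hat B_x$.

On $(0,\Lambda a_*]$ we have $\hat\phi_1(t)\le\phi_1(t)+C\eta t\le Ct$. So, for $a\le a_*$,
$$
\hat B_0(a)\ge(1-C\eta)\gamma''A_0(a)\qquad\hbox{and}\qquad\hat B_0(a)\ge c\,(\eta a^p)^{1-\alpha}.
$$
The inverse of a maximum is the minimum of the inverses. With $\nu\defeq\alpha/p-(1-\alpha)>0$, this gives
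$$
\hat A_0(a)\le A_0(a)+C\int_0^a(t/\eta)^{-\alpha/p}dt\le A_0(a)+C(\eta a^{p-1})^\nu(\eta a^p)^{1-\alpha}.
$$
Thus condition (a) of Lemma \ref{upper} holds for small $\eta$.

Fix such an $\eta$. We have $A_0(a)\le C\phi(a)^{1-\alpha}$ by \eqref{exact}. Using \eqref{tail} with an exponent larger than $p$, we get $\hat A_0(a)/\hat B_0(a)\le Ca^{\nu'}$ for some $\nu'>0$. Consequently, if $\Lambda^{-x}a<\Lambda^{-x/(2p)}$, the ratio $\hat A_x(a)/\hat B_x(a)$ is exponentially small in $x$. Otherwise $\hat B_x(a)\ge c\Lambda^{(1-\alpha)x/2}$. So condition (b) holds too.

Given $R>1$, there is $c>0$ such that $\hat\phi_x(a)\le a/R$ for $a\le c\Lambda^x$. At time $\tau_y$, we have $\ell(x)+1=r(x-1)\le\tau_y$ for $0<x<y$. If $\tau_y\le c\Lambda^k$ with $k\ge1$, then \eqref{ub} gives $r(x)\le r(x-1)/R$ for $x_0+k\le x<y$. Since $r(y-1)=1$, we obtain
$$
\tau_y\ge\min\big(c\Lambda^k,R^{\,y-x_0-k}\big).
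$$
It remains to take $k=\lfloor(1-\eps)y\rfloor$ and $R$ large.
\end{proof}

\begin{lem}\label{fast}
If $\gamma_1<\gamma''<\gamma$ and $\Lambda\defeq\Lambda(\gamma'')\ge1$, there is a $\Lambda$-subsolution.
\end{lem}

\begin{proof}
Take $\phi$ from the wave with bias $\gamma''$, and fix $\gamma'\in(\gamma'',\gamma)$. For small $a_0$ and large $R$, define $\check\phi(a)$ to be $0$ on $[0,a_0)$, $\phi(a)$ on $[a_0,a_*]$, and $Ra$ beyond $a_*$.

Let $a\in[a_0,a_*]$ and $a_0'\defeq\phi(a_0)/\Lambda$. Then
$$
\check B_0(a)\le\Big(1+\sup_{t\le a_0}\phi(t)/t\Big)B_0(a),\qquad\check A_0(a)\ge A_0(a)-A_0(a_0').
$$
By \eqref{exact}, $A_0(t)$ is of order $\phi(t)^{1-\alpha}$. Since $\phi(a_0')/\phi(a_0)=\phi(a_0')/(\Lambda a_0')$ tends to $0$ with $a_0$, we have $A_0(a'_0)=o(A_0(a_0))$. So $\check B_0\le\gamma'\check A_0$ on $[a_0,a_*]$ for small $a_0$, whatever $R$ is.

For $a>a_*$,
$$
\check B_0(a)\le\check B_0(a_*)+\int_0^{Ra}(Rt)^{-\alpha}dt,\qquad\check A_0(a)\ge\max\big(\check A_0(a_*),\,a(2a)^{-\alpha}\big).
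$$
Hence $\check B_0(a)\le(\gamma'+CR^{1-2\alpha})\check A_0(a)$. We take $R$ large and rescale so that $a_0=1$.
\end{proof}

\paragraph{The transient phases.}
For $\gamma>2/(1-\alpha)$ the walk is ballistic. By Lemmas \ref{conf} and \ref{slow}, it follows that $\gamma_1\le2/(1-\alpha)$, and that $\Lambda(\gamma)\le1$ for all $\gamma>2/(1-\alpha)$. On the other hand, $\Lambda$ is continuous and tends to infinity as $\gamma\downarrow\gamma_1$. So
$$
\gamma_2\defeq\min\{\gamma>\gamma_1:\Lambda(\gamma)=1\}
$$
is well defined and at most $2/(1-\alpha)$. Lemma \ref{fast} with $\gamma''=\gamma_2$ and Proposition \ref{ball} prove (iii).

Let $\gamma_1<\gamma''<\gamma<\gamma_2$, and take the $\Lambda(\gamma'')$-subsolution of Lemma \ref{fast}. The walk $-X$ has bias less than $1$, and there is an equilibrium for the bias $1$. By Lemma \ref{conf}, there is $x_1<0$ such that $(R+1)\ell_n(x)\le r_n(x)+1$ for $x<x_1$ and all $n$. This implies $r_n(x)\ge R\ell_n(x)$.

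Apply Lemma \ref{lower} with $\sigma_x=\sigma\Lambda_0^x$, where $\Lambda_0=\Lambda(\gamma'')/(1+\delta)>1$ and $\sigma$ is a large random constant. We get $Z_n(x)\le C\sigma\Lambda_0^x$ for $x\ge x_1$. For $x<x_1$ we have $\ell_n(x)\le\ell_n(x+1)/R$, so only a finite time is spent there. Thus $X_n\to+\infty$ and
$$
\limsup_y\tfrac1y\log\tau_y<\log\Lambda(\gamma'').
$$
Together with Lemma \ref{slow} and the continuity of $\Lambda$, this shows that $\frac1y\log\tau_y\to\log\Lambda(\gamma)$, and that $\Lambda$ is strictly decreasing on $(\gamma_1,\gamma_2)$. The first part of (ii) follows, with $v=1/\log\Lambda$. Finally, \eqref{back} gives $(\gamma\Lambda_0^2)^{-X_n}\le Cy^2\gamma^{-y}$ for $n\ge\tau_y$ and $y$ large, which proves the second part.

\paragraph{The recurrent phase.}
Let $1\le\gamma<\gamma_1$. We work on a fixed realization, so constants may be random. Lemma \ref{conf} applies to $X$ and to $-X$, and gives
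\begin{equation}\label{tight}
Z_n(x)\le Cn2^{-x^2/3}\qquad\hbox{for all $x\in\Z$ and $n\ge1$.}
\end{equation}
Let $Y^\pm_n(x)$ be the sum of $1/w(Z_k(x\pm1))$ over the times $k<n$ of jumps from $x$ to $x\pm1$. Then $Y_n^\pm(x)\le CZ_n(x\pm1)^{1-\alpha}$. Applying \eqref{right} and \eqref{left} at the last jump in each direction, with $\eps$ arbitrary, we find
\begin{equation}\label{balance}
Y_n^+(x)-\gamma Y_n^-(x)=o(n^{1-\alpha}).
\end{equation}
If $Z_n(x)\ge cn$ and $n$ is large, then $Y_n^+(x)+Y_n^-(x)\ge c'n^{1-\alpha}$. By \eqref{balance}, both terms are of this order, so $Z_n(x\pm1)\ge c''n$. By \eqref{tight}, at every time some site of a fixed finite set has $Z_n\ge cn$. Hence $\liminf Z_n(x)/n>0$ for every $x$, and the walk is recurrent.

The set $\Xi$ of limit points of $Z_n/n$ in $\ell^1$ is compact and connected, and $\cL$ is continuous on sets where \eqref{tight} holds. From any sequence $n_k\to\infty$, we can extract a subsequence along which the functions $t\mapsto r_{\lfloor tn_k\rfloor}(x)/n_k$ converge locally uniformly to Lipschitz functions $u_x(t)$. Put $m_x=u_{x-1}+u_x$, so that $m(t)/t\in\Xi$ for $t>0$. By \eqref{balance},
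$$
\dot u_x/m_{x+1}^\alpha=\gamma\,\dot u_{x-1}/m_{x-1}^\alpha\qquad\hbox{for almost every $t$.}
$$
So $\dot u$ is proportional to $h$, and $\dot m=\pi/(2H)$. By \eqref{lyap}, $\cL(m(t))>\cL(m(1))$ for all $t>1$, unless $m(1)$ is \emph{critical}, meaning that $\pi$ is proportional to $m$.

The critical points of $\Xi$ form a compact set. The change of variables from $m$ to $z$, followed by multiplication by a suitable constant, maps this set continuously and injectively to equilibria. By Proposition \ref{isol}, it is finite.

Suppose that $\cL_n\defeq\cL(Z_n/n)$ does not converge. Choose $l'<l$ strictly between its lower and upper limits, with $l$ different from the values of $\cL$ at the critical points of $\Xi$. There are times $n_k\to\infty$ such that $\cL_{n_k}\ge l$ and, after $n_k$, the sequence reaches $(-\infty,l']$ before returning to $[l,\infty)$. A limiting trajectory has $\cL(m(1))=l$, hence $\cL(m(t))>l$ for $t\in(1,2]$. For large $k$ in the subsequence, $\cL_n$ therefore stays above $l'$ on $[n_k,2n_k]$ and exceeds $l$ at time $2n_k$. This is a contradiction.

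So $\cL$ is constant on $\Xi$, and every point of $\Xi$ is critical. Being finite and connected, $\Xi$ is a single point $\mu$. This proves (i). \qed

\section{Existence of waves}\label{secwave}

We prove Proposition \ref{waves}. Write $\|\cdot\|$ for the uniform norm. Solutions of \eqref{ode} are unique forwards and backwards in time, are non-decreasing in time, and obey the comparison principle. The equation is invariant under translations and under the scalings $z\mapsto\lambda z(\lambda^{\beta-1}\cdot)$. Comparison with a constant solution, and with the system restricted to two sites, shows that a non-zero solution blows up at a finite time $T$, with
\begin{equation}\label{blow}
c\,\|z(s)\|^{1-\beta}\le T-s\le C\,\|z(s)\|^{1-\beta}.
\end{equation}
These constants are locally uniform in $(\beta,\gamma)$. In particular, equilibria have norm of order $1$.

A sequence \emph{contains the pattern} $(+,-,+)$ if it is positive, negative and positive at three sites $u<x<v$. Other alternating patterns are defined in the same way.

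\begin{lem}\label{signs}
Let $z,\tilde z$ be solutions and $s>0$. Any alternating pattern contained in $z(s)-\tilde z(s)$ is contained in $z(0)-\tilde z(0)$.
\end{lem}

\begin{proof}
The difference $D$ solves a linear system $\dot D_x=p_xD_{x-1}+p'_xD_{x+1}$ with bounded, continuous, non-negative coefficients. Truncating the lattice and using Euler's scheme one term at a time, we write $D(s)$ as a pointwise limit of sequences obtained from $D(0)$ by finitely many operations $D_x\leftarrow D_x+tD_{x\pm1}$ with $t\ge0$. Such an operation creates no pattern: if $D_x$ takes a new sign, the neighbour involved already had that sign and can replace $x$ in the pattern. Absence of a pattern passes to pointwise limits.
\end{proof}

Let $\mathcal A$ be the set of values of non-zero \emph{ancient} solutions, that is, solutions defined for all sufficiently negative times. Its elements are positive sequences, and it is invariant under translations and under multiplication by positive constants. Call a bounded non-zero sequence $z\ge0$ \emph{steep} if $z-y$ does not contain $(+,-,+)$ for any $y\in\mathcal A$. Equivalently,
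\begin{equation}\label{steep}
z_x/y_x\ge\min(z_u/y_u,\,z_v/y_v)\qquad\hbox{for all $y\in\mathcal A$ and $u<x<v$.}
\end{equation}
The indicator of $\{0\}$ is steep. Steepness is preserved by translations, by multiplication by positive constants, by non-zero bounded pointwise limits, and, thanks to Lemma \ref{signs}, by the flow.

\begin{lem}\label{loc}
A steep sequence is unimodal and attains its maximum at some site $b$. Moreover
\begin{equation}\label{local}
z_x\le Ce^{-c|x-b|}z_b,
\end{equation}
with constants that are locally uniform in $(\beta,\gamma)$.
\end{lem}

\begin{proof}
Constant sequences belong to $\mathcal A$, so \eqref{steep} gives unimodality. The substitution $z(s)=((\beta-1)|s|)^{-1/(\beta-1)}y(t)$, with $t=-\log|s|/(\beta-1)$, turns \eqref{ode} on $s<0$ into
$$
y'_x=\rho y_{x-1}^\beta+\rho^{-1}y_{x+1}^\beta-y_x.
$$
Consider this system on $N$-periodic sequences. At its positive constant fixed point, the eigenvalues have real parts $\beta\cos(2\pi k/N)-1$. For large $N$, these are positive for $k=0,\pm1$. The corresponding strong unstable manifold has dimension three and depends continuously on the parameters. So $\mathcal A$ contains an $N$-periodic sequence $y$ with $\min y\le\vartheta\max y$, where $N$ and $\vartheta<1$ are locally uniform.

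Translate $y$ so that it has a maximum at $x$, and apply \eqref{steep} with $u$ and $v$ the nearest minima on each side. With unimodality, we get $\min(z_{x-N},z_{x+N})\le\vartheta z_x$ for every $x$. This excludes a positive limit at either end, so the maximum is attained. It then gives $z_{x+N}\le\vartheta z_x$ for $x\ge b+N$, and symmetrically on the left.
\end{proof}

Call a solution \emph{localized} if its values are unimodal and satisfy \eqref{local} with constants independent of time. Let $\Omega$ be the set of values of ancient solutions that are steep at all times. It is invariant under the flow, translations, and multiplication by positive constants. It is not empty. Indeed, start from the indicator of $\{0\}$ and, at times approaching the blow-up time, rescale and translate the solution so that its maximum equals $1$ and sits at the origin. The rescaled solutions are bounded by $1$ on longer and longer past intervals, and a subsequence converges to a steep ancient solution.

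\begin{lem}\label{rigid}
Two elements of $\Omega$ that agree at two adjacent sites are equal. Along a solution in $\Omega$, each ratio $z_{x+1}/z_x$ is a monotone function of time.
\end{lem}

\begin{proof}
Let $D(s)$, $s\le0$, be the difference of the two corresponding solutions. Both are steep and ancient, so $D(s)$ contains neither $(+,-,+)$ nor $(-,+,-)$. The coefficients of the linear system for $D$ are positive. If $D(0)\ne0$, we may assume, up to sign and reflection, that $D_{x-1}(0)>0$ and $D_x(0)=D_{x+1}(0)=0$. For small $s<0$ we then have $D_{x-1}(s)>0>D_x(s)$. It suffices to find a positive value to the right of $x$.

If $D(0)$ vanishes on $[x,\infty)$, Taylor's formula gives $D_{x+1}(s)\sim cs^2>0$. Otherwise let $v\ge x+2$ be the first site to the right of $x$ where $D(0)$ is non-zero. If $D_v(0)>0$, then $D_v(s)>0$. If $D_v(0)<0$, then $D_{v-1}(s)>0$. This proves the first assertion.

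Hence $f=z_{x+1}/z_x$ determines an element of $\Omega$ up to a constant factor. The sign of $\dot f$ is therefore a function of $f$, which forces $f$ to be monotone.
\end{proof}

Put $\omega(s)\defeq|s|^{-1/(\beta-1)}$. By \eqref{wave}, a localized wave has a maximum of order $\omega(s)$, located at $\log\omega(s)/\log\lambda+O(1)$.

\begin{lem}\label{wtail}
For a localized wave, $z_0(0-)<\infty$. As $s\to-\infty$, $z_0(s)$ decays faster than any power of $|s|$, and $z_0(s)=O(z_{-1}(s)^p)$ for every $p<\beta$.
\end{lem}

\begin{proof}
By \eqref{local}, we have $z_0(s)=O(|s|^{-k})$ with some $k>1/(\beta-1)$ as $s\to-\infty$, and with some $k<1/(\beta-1)$ as $s\uparrow0$. By \eqref{wave}, any such bound also holds for $z_{\pm1}$. Integrating \eqref{ode} then replaces $k$ by $\beta k-1$. This map has a repelling fixed point at $1/(\beta-1)$. Iteration gives arbitrarily large exponents at $-\infty$, and boundedness at $0$. Finally, for very negative $s$ we have $z_1\le z_{-1}$, so that
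$$
z_0(s)\le C\int_{-\infty}^sz_{-1}^\beta\le Cz_{-1}(s)^p\int_{-\infty}^sz_{-1}^{\beta-p}.\qedhere
$$
\end{proof}

\begin{lem}\label{dich}
For $\gamma\ge1$, there is a steep equilibrium or a steep wave. For $\gamma=1$, there is a steep equilibrium.
\end{lem}

\begin{proof}
Take a solution $z$ in $\Omega$, with blow-up time $0$. Suppose first that the location of its maximum stays bounded as $s\uparrow0$. By \eqref{local}, the profiles $z(s)/\|z(s)\|$ are then precompact. Their limit points are values of ancient solutions, hence positive. The ratios being monotone, there is a single limit point. By continuity of the flow, the solution started from this point stays proportional to it. So the limit is a multiple of an equilibrium.

Suppose next that the location of the maximum is unbounded to the right. For every large $x$, there is a time $s_x$ with $z_{x+1}(s_x)=z_x(s_x)$. By Lemma \ref{rigid}, $z(s_{x+1})$ is a multiple of $z(s_x)$ translated by one site. Uniqueness for \eqref{ode} then gives \eqref{wave}, and $\lambda>1$ because the maximum moves to the right.

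In the remaining case, we obtain in the same way a wave travelling to the left. By \eqref{local} and the mirror image of Lemma \ref{wtail}, it decays exponentially on the right and faster than any exponential on the left. As $\rho\ge1$, the series in \eqref{lyap} converge, so $\cL$ increases strictly. But over one period $\cL$ is multiplied by $1/\gamma\le1$. So this case does not occur. For $\gamma=1$, the second case is excluded as well, by symmetry.
\end{proof}

\begin{lem}\label{unique}
For a given $\gamma$, all localized waves have the same factor, and a localized wave cannot coexist with a unimodal equilibrium.
\end{lem}

\begin{proof}
Suppose that $\tilde z$ is a localized wave with factor $\tilde\lambda$. Suppose also that $z$ is either a localized wave with factor $\lambda>\tilde\lambda$, or the solution given by a unimodal equilibrium, in which case we put $\lambda=\infty$. Set
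$$
b(s)=\lfloor\log\omega(s)/\log\lambda\rfloor,\qquad\tilde b(s)=\lfloor\log\omega(s)/\log\tilde\lambda\rfloor.
$$
Within any fixed distance of $b(s)$, $z$ is of order $\omega(s)$, and the same holds for $\tilde z$ near $\tilde b(s)$. As $s\uparrow0$, we have $\tilde b-b\to+\infty$. So $z(s)-\tilde z(s)$ contains $(+,-)$ for $s$ near $0$.

As $s\to-\infty$, we have $b-\tilde b\to+\infty$. Given $\eps>0$, there is thus $s_0$ such that, for $s\le s_0$, $\tilde z_x\le\eps\omega$ for $x\ge b$, and $\tilde z_x<z_x$ for $|x-b|\le1$. Let
$$
M\defeq\sup\{(\tilde z_x(s)-z_x(s))^+/\omega(s):\ s\le s_0,\ x\ge b(s)\}\le\eps.
$$
Take such a pair $(s,x)$ with $\tilde z_x(s)>z_x(s)$, and go back in time until this inequality ceases to hold, or to $-\infty$. Since $b$ moves by unit jumps, $x>b$ throughout this interval. Using $\tilde z^\beta-z^\beta\le\beta\tilde z^{\beta-1}(\tilde z-z)^+$ at the sites $x\pm1$, we obtain
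$$
\tilde z_x(s)-z_x(s)\le C\eps^{\beta-1}M\int_{-\infty}^s\omega^\beta=C(\beta-1)\eps^{\beta-1}M\,\omega(s).
$$
So $M=0$ if $\eps$ is small. Thus, at very negative times, $z\ge\tilde z$ to the right of $b$. The same argument gives $z\le\tilde z$ to the left of $\tilde b$. These inequalities also hold within any fixed distance of $b$ and $\tilde b$ respectively. Between the two maxima, $z-\tilde z$ is non-decreasing in $x$. Hence $z-\tilde z$ does not contain $(+,-)$ at very negative times, which contradicts Lemma \ref{signs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{waves}]
Let $P$ be the set of $\gamma\ge1$ for which there is a unimodal equilibrium. It contains $1$. For $\gamma\in P$, Lemmas \ref{dich} and \ref{unique} provide a steep equilibrium. By \eqref{blow} and \eqref{local}, $P$ is closed, so $\gamma_1\in P$ if it is finite. For $\gamma>\gamma_1$, there is a steep wave, whose factor we call $\lambda(\gamma)$. Its tail properties are given by Lemma \ref{wtail}.

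Let $\gamma^{(n)}>\gamma_1$ converge to $\gamma\ge\gamma_1$. Translate the corresponding steep waves so that they have a maximum at the origin at time $-1$. Since the ratios are monotone, there is a maximum in $\{0,1\}$ throughout the following period. Along a subsequence, the waves converge to a localized solution on $s<0$ with monotone ratios, and $\lambda(\gamma^{(n)})\to\lambda\in[1,\infty]$.

If $\lambda<\infty$, the limit satisfies \eqref{wave}, and $\lambda>1$ by \eqref{local}. By Lemma \ref{unique}, $\gamma>\gamma_1$ and $\lambda=\lambda(\gamma)$. If $\lambda=\infty$, the limit has a maximum in $\{0,1\}$ up to its blow-up time. The first paragraph of the proof of Lemma \ref{dich} then yields a unimodal equilibrium, so $\gamma=\gamma_1$. This proves both the continuity of $\lambda$ and its divergence at $\gamma_1$.
\end{proof}

\section{Equilibria and proof of theorem \ref{pin}}\label{seceq}

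Take $\eps>0$ small, and in particular smaller than the norm of any equilibrium. For $t\in(0,\eps)$, the contraction principle gives a unique sequence $(y_x)_{x\ge0}$ in $[0,\eps]$ with $y_0=t$ that satisfies \eqref{eq} for $x\ge1$. It decreases to $0$. We write $y_1=\Phi_+(\beta,t)$, and define $\Phi_-$ in the same way for left tails. The parameter $\rho$ is kept fixed.

\begin{lem}\label{ana}
Let $J\subset(1,\infty)$ be a compact interval and let $\eps$ be small. The functions $\Phi_\pm$ are real-analytic in $t$. More precisely, on $J\times J'$ with $J'\subset(0,\eps)$ compact, they are limits of functions $\Phi_\pm^{(n)}$ with the following properties. Each $\Phi_\pm^{(n)}$ is holomorphic and uniformly bounded for $\beta$ within $c/n$ of $J$ and $t$ in a fixed complex neighbourhood of $J'$. On the smaller of the two domains, $|\Phi_\pm^{(n+1)}-\Phi_\pm^{(n)}|\le C\exp(-ce^{cn})$.
\end{lem}

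\begin{proof}
Truncate \eqref{eq} by setting $y_{n+1}=0$, and write $y_x=e^{f_x}$. The system becomes
$$
f_x=\beta f_{x-1}+\log\rho+e_x,\qquad e_x=\log\big(1+\rho^{-2}e^{\beta(f_{x+1}-f_{x-1})}\big)\ \ (1\le x<n),\qquad e_n=0.
$$
We view it as a fixed point equation for $e=(e_x)$ in the complex unit ball. Let $|\beta-\beta_0|\le c/n$ with $\beta_0\in J$, and let $\mathrm{Re}\,f_0\le-K$ and $|\mathrm{Im}\,f_0|\le1$, with $K$ large. For $e$ in the ball,
$$
\beta(f_{x+1}-f_{x-1})=\beta^x\big((\beta^2-1)f_0+O(1)\big).
$$
For $x\le n+1$, the argument of $\beta^x$ is small and its modulus is comparable to $\beta_0^x$. So the expression above has real part at most $-cK\beta_0^x$, while its derivative with respect to $e$ is $O(\beta_0^x)$. For large $K$, the map is therefore a contraction of the ball, and its fixed point is holomorphic in $(\beta,f_0)$. The maps for $n$ and $n+1$ differ by $O(\exp(-cK\beta_0^n))$, hence so do their fixed points. Take $\Phi_+^{(n)}=e^{f_1}$. The function $\Phi_-$ is treated symmetrically.
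\end{proof}

Let $y$ be an equilibrium, and choose $k$ with $y_x<\eps$ for $|x|\ge k$. For $t$ near $y_k$, put $\tilde y_k=t$ and $\tilde y_{k+1}=\Phi_+(\beta,t)$, and solve \eqref{eq} towards the left down to the site $-k-1$. Set
$$
F(\beta,t)\defeq\tilde y_{-k-1}-\Phi_-(\beta,\tilde y_{-k}).
$$
The equilibria near $y$ correspond homeomorphically to the zeros of $F(\beta,\cdot)$ near $y_k$. This function is analytic. So either $y$ is isolated, or the equilibria near $y$ form an open arc with coordinate $y_k$.

Call \emph{loop} a continuous path $y(t)$, $t\in\R$, of equilibria such that $y_{x+1}(t+1)=y_x(t)$.

\begin{lem}\label{loop}
If some equilibrium is not isolated, there is a loop. If there is a loop for the bias $\gamma$, there is no equilibrium for any larger bias.
\end{lem}

\begin{proof}
The non-isolated equilibria form a one-dimensional manifold, closed in the set of equilibria. Let $\mathcal C$ be one of its components. Suppose that the sets $\{x:y_x\ge\eps\}$, $y\in\mathcal C$, lie in a common finite interval. Then $\mathcal C$ is compact, and $y_k$ is a local coordinate everywhere on $\mathcal C$ for some $k$. This is impossible at a point where $y_k$ is maximal.

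So these sets are unbounded, say on the right. For large $k$, both $\sup_{x\ge k}y_x$ and $\sup_{x\ge k+1}y_x$ then take the value $\eps/2$ on $\mathcal C$. Small tails are decreasing, and the right tail determines the equilibrium. The two equilibria so obtained are therefore translates of each other by one site. A path joining them in $\mathcal C$, followed by its translates, is a loop.

Now let $q(t)$ be the ratios along a loop, so that $\Gamma_x(q(t))=\gamma$. If there is an equilibrium for a larger bias, take $\hat q$ as in \eqref{strict}. For very negative $t$, we have $q_x(t)<\hat q_x$ for all $x\ge1$. For large $t$, we have $q_1(t)>\hat q_1$. For $t$ bounded above, the inequality $q_x(t)<\hat q_x$ holds for all large $x$. So there is a first $t$ at which $q_x(t)=\hat q_x$ for some $x\ge1$. Since $\Gamma_x$ is decreasing in $q_{x\pm1}$, we get $\gamma=\Gamma_x(q(t))\ge\Gamma_x(\hat q)>\gamma$, a contradiction.
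\end{proof}

Proposition \ref{isol} follows at once from this lemma.

\begin{proof}[Proof of Theorem \ref{pin}]
Let $\mathcal E$ be the set of $\beta>1$ for which $\gamma_1=1$. In this proof, equilibria and loops are for $\gamma=1$. By Lemma \ref{loop}, $\beta\in\mathcal E$ as soon as some equilibrium is not isolated.

\smallskip
\emph{Step 1. If $\beta\in\mathcal E$, then for each $a\in\R$ there is an equilibrium with barycentre $\sum xy_x/\sum y_x=a$ which satisfies \eqref{local} with locally uniform constants.}

For $\gamma>1$ there is a steep wave. Its barycentre increases by one in each period, so after rescaling we may assume that it equals $a$ at time $-1$. For $\gamma$ near $1$, \eqref{local} makes the series in \eqref{lyap} converge uniformly. Over one period, $\cL$ increases by the factor $\gamma$. Let $\gamma\downarrow1$. Since $\lambda(\gamma)\to\infty$, a subsequence of the waves converges on $[-1,-1/2]$ to a solution along which $\cL$ is constant. By \eqref{lyap}, its values are multiples of an equilibrium, as required.

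There are thus uncountably many equilibria, so one of them is not isolated and there is a loop. Along the loop, $\sup_{x\ge0}y_x$ takes every value in $(0,\eps)$. As the right tail determines the equilibrium, all equilibria lie on the loop, and none is isolated. The conclusion of Step 1 also passes to limits in $\beta$, and therefore $\mathcal E$ is closed in $(1,\infty)$.

\smallskip
\emph{Step 2. Every accumulation point $\beta_0>1$ of $\mathcal E$ is interior to $\mathcal E$.}

Take distinct $\beta_n\in\mathcal E$ tending to $\beta_0$. Along a subsequence, the equilibria of Step 1 with barycentre $0$ converge to an equilibrium $y$ for $\beta_0$. Consider the associated function $F$ on a small rectangle $J\times J'$ centred at $(\beta_0,y_k)$. For large $n$, $F(\beta_n,\cdot)$ has a non-isolated zero, so it vanishes on $J'$.

The function $F$ is obtained from $\Phi_\pm$ by finitely many compositions with analytic maps, so it can be approximated as in Lemma \ref{ana}. For fixed $t\in J'$, Cauchy's estimates give, on $J$,
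$$
|\partial_\beta^jF(\beta,t)|\le C\,j!\sum_{n\ge1}(n/c)^j\exp(-ce^{cn})\le C^{j+1}\,j!\,(\log(j+2))^j.
$$
Since $\sum1/(j\log j)=\infty$, the Denjoy--Carleman theorem \cite[Theorem 1.3.8]{H} applies: a function with these bounds whose derivatives all vanish at one point is identically zero. Here the zeros $\beta_n$ accumulate at $\beta_0$, so all derivatives vanish there. Hence $F=0$ on $J\times J'$, and $J\subset\mathcal E$.

\smallskip
\emph{Step 3. Large values of $\beta$ do not belong to $\mathcal E$.}

Every equilibrium has $\|y\|\ge2^{-1/(\beta-1)}$, which exceeds $2/3$ for large $\beta$. So a loop would contain an equilibrium with $\sup_{x\ge2}y_x=2/3$. Then $y_x\le2(2/3)^\beta$ for $x\ge3$, and $y_2=2/3$. Solving \eqref{eq} towards the left, we find, as $\beta\to\infty$,
$$
y_1^\beta=y_2-y_3^\beta\to\tfrac23,\qquad y_0^\beta=y_1-y_2^\beta\to1,\qquad y_{-1}^\beta=y_0-y_1^\beta\to\tfrac13.
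$$
Consequently
$$
y_{-2}^\beta=y_{-1}-y_0^\beta=y_{-1}-y_1+y_2^\beta=\frac{-\log2+o(1)}\beta<0,
$$
which is impossible.

\smallskip
The accumulation points of $\mathcal E$ form a closed subset of $(1,\infty)$. This subset is open by Step 2 and bounded by Step 3, so it is empty. Thus $\mathcal E$ is bounded and can accumulate only at $\beta=1$, which corresponds to $\alpha=1/2$.
\end{proof}

\end{document}
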